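\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Par}{\mathcal P^d}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\pair}{(gl_n,gl_m)}
\newcommand{\ZZ}[2]{{}^{#1}Z^{#2}}
\newcommand{\Sc}[2]{{}^{#1}\!A^{#2}}
\newcommand{\V}[1]{{}^{#1}V_\lambda}
\newcommand{\LL}[1]{{}^{#1}L_\lambda}
\newcommand{\ten}[1]{(\C^{#1})^{\otimes d}}

\begin{document}
\title{A fixed point proof of the lagrangian $\pair$-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
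\maketitle

\begin{abstract}
We give a short proof of Wang's realization of the $\pair$-duality on
$S^d(\C^n\otimes\C^m)$ by lagrangian cycles. The proof consists of one
computation of Euler classes at torus fixed points and one count of
dimensions. Ginzburg's construction of $U(gl_n)$ and its simple modules,
and Springer's theorem for the symmetric group, are obtained as
consequences.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Regard $\C^n\otimes\C^m$ as the space of $n\times m$ matrices. Matrix
multiplication gives a left action of $gl_n$ and a right action of $gl_m$
on it, and hence on its symmetric powers. The $\pair$-duality
(cf.\ \cite{H}) is the bimodule decomposition
\[
 S^d(\C^n\otimes\C^m)\cong
 \bigoplus_{\lambda\in\Par_{\min(n,m)}}\Hom(\V m,\V n).
\]
Here $\Par_k$ denotes the set of partitions of $d$ with at most $k$ parts,
and $\V n$ the simple $gl_n$-module of highest weight $\lambda$.

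On the geometric side, let ${}^n\F$ be the variety of flags
$F=(0=F_0\subset\dots\subset F_n=\C^d)$, repetitions being allowed.
Its cotangent bundle is
\[
 {}^n\M=\{(x,F)\in gl_d\times{}^n\F\mid xF_i\subset F_{i-1}
 \text{ for all }i\}.
\]
Put $\ZZ nm={}^n\M\times_{gl_d}{}^m\M$, and write $H(\ZZ nm)$ for its
top Borel--Moore homology, taken on each connected component. Following the
work of Beilinson, Lusztig and MacPherson \cite{BLM}, Ginzburg \cite{G1}
found a surjection $\rho_n$ from $U(gl_n)$ onto the convolution algebra
$H(\ZZ nn)$. The main theorem of Wang \cite[Theorem~2.4]{W} is the
commutative diagram
\begin{equation}\label{eq_main}
\begin{array}{ccccc}
 U(gl_n)&\looparrowright&S^d(\C^n\otimes\C^m)&\looparrowleft&U(gl_m)\\
 \downarrow&&\parallel&&\downarrow\\
 H(\ZZ nn)&\looparrowright&H(\ZZ nm)&\looparrowleft&H(\ZZ mm)\\
 \parallel&&\parallel&&\parallel\\
 \bigoplus\limits_{\lambda\in\Par_n}\End(\V n)&\looparrowright&
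 \bigoplus\limits_{\lambda\in\Par_{\min(n,m)}}\Hom(\V m,\V n)
 &\looparrowleft&\bigoplus\limits_{\lambda\in\Par_m}\End(\V m)
\end{array}
\end{equation}
in which each row is a bimodule between two algebras.

Wang's proof filters $H(\ZZ nm)$ by nilpotent orbits. It rests on
Spaltenstein's dimension formula \cite{S}, on the existence and
surjectivity of $\rho_n$, and on Ginzburg's description of the simple
modules. In \cite[Chapter~4]{CG}, the map $\rho_n$ is constructed by checking
relations among convolutions, and its surjectivity needs a separate
argument. Two other routes are known. Ginzburg \cite[Sect.~10]{G2} and
Braverman and Gaitsgory \cite{BG} use perverse sheaves, small maps and the
Fourier transform. Luo, Xu and Yang \cite{LXY} and Yang \cite{Y} start from
the lagrangian construction of the Weyl group and pass from complete flags
to partial flags; the paper \cite{Y} recovers Wang's theorem as a case of a
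duality for superalgebras.

We prove (\ref{eq_main}), including the existence and surjectivity of
$\rho_n$, without any of these results. The torus fixed points of ${}^n\M$
are indexed by the standard basis of $\ten n$, so localization gives a
homomorphism from $H(\ZZ nn)$ to matrices of size $n^d$ over a field of
rational functions. The conormal bundle of a \emph{closed} $GL_d$-orbit in
${}^n\F\times{}^n\F$ goes, up to sign, to the incidence matrix of the fixed
points of the orbit. These matrices yield the Chevalley generators of
$gl_n$, so the image contains $\End_{S_d}\ten n$. But the dimension of this
algebra is at least the number of irreducible components of $\ZZ nn$. Hence
the homomorphism is an isomorphism onto $\End_{S_d}\ten n$. The case
$n\ne m$ is a rectangular block of a square case. The only convolution that
we have to compute is that of two points.

The ingredients are not new. Localization of convolution algebras is
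explained in \cite[Chapter~5]{CG}. The Chevalley correspondences were
computed equivariantly by Ginzburg and Vasserot \cite{GV,V}. Closest to our
Proposition~\ref{prop_loc} are the work of Rim\'anyi, Schechtman and
Varchenko \cite{RSV}, who identify the localized equivariant cohomology of
${}^n\F$ with the tensor representation, and that of Maulik and Okounkov
\cite[Sects.~3.4 and 4.6]{MO}, who attach residues at the fixed locus to
arbitrary Steinberg correspondences. Weyl's lemma on $\End_{S_d}\ten n$ is
used in \cite{G2} as well, and changing $n$ by an idempotent is a device of
Green \cite[Chapter~6]{Gr}. What we add is the observation that the count of
dimensions finishes the proof as soon as the closed orbits have been
treated. No singular cycle needs to be examined, and no separate proof of
faithfulness or of generation is required.

Sect.~\ref{sec_fixed} contains the fixed point computation, and
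Sect.~\ref{sec_main} completes the proof of (\ref{eq_main}). In
Sect.~\ref{sec_more} we deduce Wang's refinement for the subvarieties
$\ZZ nm_k$, the description of the simple modules by fibres, and the
geometric Schur duality.

\section{The variety $\ZZ nm$ and its fixed points}\label{sec_fixed}

Fix $d\ge1$. Let $G=GL_d$, and let $T$ be its diagonal torus. Homology means
Borel--Moore homology with complex coefficients. Dimensions and orientations
are the complex ones.

Let $\Lambda_n$ be the set of $a\in\mathbb Z_{\ge0}^n$ with sum $d$. The
flags with $\dim F_i/F_{i-1}=a_i$ form a connected component $\F_a$ of
${}^n\F$, of dimension $\delta_a=\frac12(d^2-\sum a_i^2)$. We write $\M_a$ for
the part of ${}^n\M$ over $\F_a$, and $Z_{ab}$ for the part of $\ZZ nm$ over
$\F_a\times\F_b$. Points of $Z_{ab}$ are triples $(x,F,F')$. Scaling $x$ to
zero shows that $Z_{ab}$ is connected.

Put $[n]=\{1,\dots,n\}$. A word $p\in[n]^d$ labels a standard basis vector
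$v_p=v_{p_1}\otimes\dots\otimes v_{p_d}$ of $\ten n$. It also labels a flag,
again denoted by $p$, whose $i$-th space is spanned by the coordinate vectors
of $\C^d$ with index $s$ such that $p_s\le i$. These coordinate flags are the
$T$-fixed points of ${}^n\F$. A nilpotent diagonal matrix is zero, so the
fixed points of $\ZZ nm$ are the triples $(0,p,q)$ with $p\in[n]^d$ and
$q\in[m]^d$.

The group $S_d$ permutes tensor factors, and we set
\begin{equation}\label{eq_A}
 \Sc nm=\Hom_{S_d}\bigl(\ten m,\ten n\bigr)
 =\bigl(\Hom(\C^m,\C^n)^{\otimes d}\bigr)^{S_d}
 =S^d(\C^n\otimes\C^m).
\end{equation}
These identifications respect the left action of $gl_n$ and the right action
of $gl_m$. In the standard bases, $\Sc nm$ consists of the complex matrices
indexed by $[n]^d\times[m]^d$ which are constant on $S_d$-orbits.

\begin{lemma}\label{lem_count}
The preimage $Z_Y\subset Z_{ab}$ of a $G$-orbit $Y\subset\F_a\times\F_b$ is
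equivariantly isomorphic to the conormal bundle of $Y$. The irreducible
components of $Z_{ab}$ are the closures of the $Z_Y$, and have dimension
$\delta_a+\delta_b$. Moreover,
\[
 \dim H(\ZZ nm)\le\dim\Sc nm .
\]
\end{lemma}

\begin{proof}
The trace form identifies ${}^n\M$ with $T^*({}^n\F)$. A covector $(x,x')$ at
$(F,F')\in Y$ is conormal to $Y$ if and only if
$\operatorname{tr}(xy)+\operatorname{tr}(x'y)=0$ for all $y\in gl_d$, that is,
$x'=-x$. This proves the first assertion. In particular $Z_Y$ is irreducible
of dimension $\delta_a+\delta_b$.

Any two flags have a common adapted basis, so each $G$-orbit contains a pair
of coordinate flags. Since $G$ contains the permutation matrices, the number
of $G$-orbits in ${}^n\F\times{}^m\F$ is at most the number of $S_d$-orbits in
$[n]^d\times[m]^d$, which is $\dim\Sc nm$. The other assertions follow.
\end{proof}

Thus $H(\ZZ nm)=\bigoplus_{a,b}H_{2(\delta_a+\delta_b)}(Z_{ab})$. We normalize
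its basis by
\[
 c_Y=(-1)^{\dim Y-\delta_a}\,[\,\overline{Z_Y}\,],
 \qquad Y\subset\F_a\times\F_b .
\]
The convolution $\star:H(\ZZ nm)\times H(\ZZ ml)\to H(\ZZ nl)$ is given by
\begin{equation}\label{eq_conv}
 c\star c'=(\mathrm{pr}_{13})_*
 \bigl((c\boxtimes[{}^l\M])\cap([{}^n\M]\boxtimes c')\bigr),
\end{equation}
where the intersection is taken, with supports, in
${}^n\M\times{}^m\M\times{}^l\M$. It is associative
(cf.\ \cite[Sect.~2.7]{CG}). When $Y$ is the diagonal of $\F_a$, we write
$1_a$ for $c_Y$. This is the class of the diagonal of $\M_a$, so convolution
with it is the projection onto the classes lying over $\M_a$.

We also use the equivariant homology $H^T_\bullet(X)$ of a quasi-projective
$T$-variety $X$. It is a module over $R=H_T^\bullet(\mathrm{pt})
=\C[t_1,\dots,t_d]$, whose fraction field we call $K$. The Euler class
$\eu(U)\in R$ of a $T$-module $U$ is the product of its weights. We need the
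following general facts (see \cite[Sect.~2]{EG} and \cite[Sect.~1]{Br}).

\begin{enumerate}
\item[(E1)] Exterior products, proper direct images and intersections with
supports in a smooth variety are defined equivariantly. They are $R$-linear
in each argument and commute with the forgetful map $H^T_i(X)\to H_i(X)$.
This map is bijective for $i=2\dim X$, since both sides then have the classes
of the top-dimensional components as a basis.
\item[(E2)] If $z$ is a fixed point of a smooth variety $X$, then
$[z]\cap[z]=\eu(T_zX)\,[z]$.
\item[(E3)] If $X^T$ is finite, the classes of the fixed points form a
$K$-basis of $K\otimes_RH^T_\bullet(X)$.
\end{enumerate}
For $X$ smooth with $X^T$ finite, expand $[X]$ in this basis and intersect
with each $[z]$. The result is
\begin{equation}\label{eq_class}
 [X]=\sum_{z\in X^T}\frac{[z]}{\eu(T_zX)} .
\end{equation}

Let $E_{pq}$ be the matrix unit sending $v_q$ to $v_p$.

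\begin{proposition}\label{prop_loc}
There are $\C$-linear maps
$\Phi:H(\ZZ nm)\to K\otimes\Hom(\ten m,\ten n)$, for all $n,m\geq 1$, such that
\begin{enumerate}
\item[1)] $\Phi(c\star c')=\Phi(c)\,\Phi(c')$;
\item[2)] if the orbit $Y$ is closed, then
$\Phi(c_Y)=\sum_{(p,q)\in Y^T}E_{pq}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a coordinate flag $p\in\F_a$ put $\delta_p=\delta_a$ and
$\epsilon_p=\eu(T_p\F_a)$. This is a product of roots, so it is nonzero.
Since $T_p\M_a=T_p\F_a\oplus T_p^*\F_a$, we have
$\eu(T_p\M_a)=(-1)^{\delta_p}\epsilon_p^2$.

By (E1), formula (\ref{eq_conv}) defines an $R$-bilinear convolution in
equivariant homology, and each class in $H(Z_{ab})$ has a unique equivariant
lift of the same degree. Uniqueness shows that lifting respects convolution.
Let $[p,q]$ be the equivariant class of the point $(0,p,q)$. By (E3), the
elements
\[
 u_{pq}=\frac{(-1)^{\delta_q}}{\epsilon_p\epsilon_q}\,[p,q]
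\]
form a basis of $K\otimes_RH_\bullet^T(\ZZ nm)$. Define $\Phi(c)$ by expanding
the lift of $c$ in this basis and replacing $u_{pq}$ by $E_{pq}$.

1) If $q\ne q'$, then $[p,q]\star[q',r]=0$, because the supports in
(\ref{eq_conv}) are disjoint. If $q=q'$, the intersection in (\ref{eq_conv})
is $[p]\boxtimes([q]\cap[q])\boxtimes[r]$, and (E2) gives
\[
 [p,q]\star[q,r]=(-1)^{\delta_q}\epsilon_q^2\,[p,r],
 \qquad\text{that is,}\qquad u_{pq}\star u_{qr}=u_{pr}.
\]
So the $u_{pq}$ multiply as matrix units.

2) Let $Y\subset\F_a\times\F_b$ be closed. Then $Z_Y$ is a smooth closed
subvariety of $Z_{ab}$, with fixed point set $Y^T$. Let $\nu$ be the normal
space to $Y$ at $(p,q)\in Y^T$. By Lemma~\ref{lem_count},
\[
 \eu(T_{(p,q)}Z_Y)=\eu(T_{(p,q)}Y)\,\eu(\nu^*)
 =(-1)^{\dim\nu}\,\epsilon_p\epsilon_q .
\]
As $\dim\nu=\delta_a+\delta_b-\dim Y$, formula (\ref{eq_class}) shows that the
lift of $c_Y$ is $\sum_{(p,q)\in Y^T}u_{pq}$.
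\end{proof}

\section{Lagrangian cycles and the $\pair$-duality}\label{sec_main}

We first recall the algebra that we need. It goes back to Schur and Weyl,
and we include the proof for completeness. For $n\le N$, let
$\pi_n\in\Sc NN$ be the coordinate projection of $\ten N$ onto $\ten n$.
Then $\Sc nm=\pi_n\,\Sc NN\,\pi_m$ for $n,m\le N$.

\begin{lemma}\label{lem_weyl}
\begin{enumerate}
\item[1)] The action of $gl_n$ on $\ten n$ gives a surjection
$\sigma_n:U(gl_n)\to\Sc nn$.
\item[2)] There are isomorphisms
$\Sc nm\cong\bigoplus_{\lambda\in\Par_{\min(n,m)}}\Hom(\V m,\V n)$,
for $n,m\le N$, which respect composition. For $m=n$ they send $\sigma_n(u)$
to the action of $u$ on the modules $\V n$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) By polarization, $\Sc nn$ is spanned by the operators
$X^{\otimes d}=X_1\cdots X_d$, where $X\in\End(\C^n)$ and $X_s$ denotes $X$
acting on the $s$-th factor. The $X_s$ commute. By Newton's identities their
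product is a polynomial in the sums $X_1^r+\dots+X_d^r$, and such a sum is the
action of the matrix $X^r\in gl_n$.

2) The $gl_N$-module $\ten N$ is semisimple, and its highest weights lie in
$\Par_N$. Each $\lambda\in\Par_N$ occurs: take the tensor product of the
vectors $v_1\wedge\dots\wedge v_h$, with $h$ running over the column lengths
of $\lambda$. By 1) and the density theorem,
$\Sc NN=\bigoplus_{\lambda\in\Par_N}\End(\V N)$. Therefore
\[
 \Sc nm=\bigoplus_{\lambda\in\Par_N}\Hom(\pi_m\V N,\pi_n\V N).
\]
Taking $m=n$ and using 1), we see that $\pi_n\V N$ is zero or a simple
$gl_n$-module. It is the sum of the weight spaces of $\V N$ whose weight $a$
satisfies $a_1+\dots+a_n=d$. If $\lambda\in\Par_n$, it contains the highest
weight vector, so it is $\V n$. Otherwise it is zero, since every weight
satisfies $a_1+\dots+a_n\le\lambda_1+\dots+\lambda_n<d$.
\end{proof}

Let $e_{ij}$ be the matrix units of $gl_n$. For $1\le i<n$ put
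\[
 Y_i^+=\{(F,F')\in{}^n\F\times{}^n\F\mid F'_i\subset F_i,\
 \dim F_i/F_i'=1,\ F_j=F'_j\text{ for }j\ne i\},
\]
and let $Y_i^-$ be obtained by exchanging $F$ and $F'$. A point of $Y_i^+$ is
the same as a single flag
$\dots\subset F_{i-1}\subset F_i'\subset F_i\subset\cdots$ with
$\dim F_i/F_i'=1$. Hence the connected components of $Y_i^\pm$ are partial
flag varieties of $G$, and so they are closed orbits. Define
\begin{equation}\label{eq_gen}
 h_i=\sum_{a\in\Lambda_n}a_i\,1_a\quad(1\le i\le n),\qquad
 c_i^\pm=\sum_{Y\subset Y_i^\pm}c_Y\quad(1\le i<n).
\end{equation}

\begin{theorem}\label{th_iso}
The map $\Phi$ is an isomorphism of $H(\ZZ nm)$ onto $\Sc nm$. For $m=n$ it
sends $h_i$, $c_i^+$, $c_i^-$ to $\sigma_n(e_{ii})$, $\sigma_n(e_{i,i+1})$,
$\sigma_n(e_{i+1,i})$ respectively.
\end{theorem}

\begin{proof}
Let $m=n$. A coordinate flag $p$ lies in $\F_a$ exactly when $v_p$ has weight
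$a$. A pair $(p,q)$ lies in $Y_i^+$ exactly when $p$ is obtained from $q$ by
changing one letter $i+1$ to $i$. So Proposition~\ref{prop_loc}, 2) shows that
$\Phi(1_a)$ is the projection onto the weight space of weight $a$, and gives
the stated images of $h_i$ and $c_i^\pm$.

By Proposition~\ref{prop_loc}, 1), the image of $\Phi$ is a $\C$-algebra. It
contains the identity and the images under $\sigma_n$ of generators of
$U(gl_n)$. Hence it contains $\Sc nn$, by Lemma~\ref{lem_weyl}. Now
Lemma~\ref{lem_count} gives
\[
 \dim_\C\Sc nn\le\dim_\C\Phi\bigl(H(\ZZ nn)\bigr)\le\dim_\C H(\ZZ nn)
 \le\dim_\C\Sc nn .
\]
Thus $\Phi$ is injective and its image is $\Sc nn$.

In general, choose $N\ge n,m$. Repeating the last space of a flag identifies
${}^n\M$ and ${}^m\M$ with unions of connected components of ${}^N\M$. This
changes neither convolution nor $\Phi$. With
$1_{(n)}=\sum_{a\in\Lambda_n}1_a$ we have
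$H(\ZZ nm)=1_{(n)}\star H(\ZZ NN)\star1_{(m)}$ and $\Phi(1_{(n)})=\pi_n$.
So $\Phi$ maps $H(\ZZ nm)$ isomorphically onto $\pi_n\,\Sc NN\,\pi_m=\Sc nm$.
\end{proof}

\begin{theorem}[Ginzburg, Wang]\label{th_main}
The assignment $e_{ii}\mapsto h_i$, $e_{i,i+1}\mapsto c_i^+$,
$e_{i+1,i}\mapsto c_i^-$ extends to a surjective algebra homomorphism
$\rho_n:U(gl_n)\to H(\ZZ nn)$. For all $n,m,d\ge1$ there is a commutative
diagram (\ref{eq_main}), with vertical arrows $\rho_n$ and $\rho_m$, in which
the actions in the middle row are given by convolution.
\end{theorem}

\begin{proof}
Put $\rho_n=\Phi^{-1}\sigma_n$. Since $\Phi$ turns convolution into
composition, it identifies the middle row with
$\Sc nn\looparrowright\Sc nm\looparrowleft\Sc mm$. The upper half of the
diagram is then (\ref{eq_A}), and the lower half is Lemma~\ref{lem_weyl}, 2).
\end{proof}

\begin{example}
Let $n=d=2$, $a=(2,0)$ and $b=(1,1)$, so that $\F_a$ is a point and
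$\F_b=\mathbb P^1$. For $Y=\F_a\times\F_b$ and $Y'=\F_b\times\F_a$ we have
$c_Y=-[Z_Y]$ and $c_{Y'}=[Z_{Y'}]$. The zero section of $T^*\mathbb P^1$ has
self-intersection $-2$, so $c_Y\star c_{Y'}=2\cdot1_a$. This agrees with
$e_{12}e_{21}(v_1\otimes v_1)=2\,v_1\otimes v_1$, and it shows why signs are
needed when complex orientations are used.
\end{example}

\begin{remark}
The cycles (\ref{eq_gen}) are Ginzburg's, up to the choice of orientations.
Theorem~\ref{th_main} does not depend on that normalization. Indeed, let
$\rho_n':U(gl_n)\to H(\ZZ nn)$ be any homomorphism of unital algebras with
$\rho_n'(e_{ii})=h_i$. A simple $H(\ZZ nn)$-module has the same character
under $\rho_n$ and $\rho_n'$, so the two resulting $gl_n$-modules are
isomorphic. Hence $\rho'_n=g_n\rho_ng_n^{-1}$ for a unit $g_n$ of $H(\ZZ nn)$.
Replacing $\Phi(c)$ by $\Phi(g_n^{-1}\star c\star g_m)$ gives (\ref{eq_main})
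for $\rho'_n$ and $\rho'_m$.
\end{remark}

\section{The varieties $\ZZ nm_k$ and Schur duality}\label{sec_more}

Nilpotent orbits have played no part so far. We now bring them in to recover
the finer statements \cite[Theorems~2.1--2.3]{W}.

For $k\ge1$, let $\ZZ nm_k\subset\ZZ nm$ be defined by $x^k=0$. Its
intersection with $Z_{ab}$ is connected and contains the zero section, so it
has dimension $\delta_a+\delta_b$. Thus its top homology $H(\ZZ nm_k)$ is the
subspace of $H(\ZZ nm)$ spanned by the components on which $x^k=0$.

For a partition $\lambda$ of $d$, choose a nilpotent $x_\lambda\in gl_d$ with
$\dim\ker x_\lambda^i=\lambda_1+\dots+\lambda_i$ for all $i$. Then
$x_\lambda^k=0$ if and only if $\lambda\in\Par_k$. The centralizer of
$x_\lambda$ in $G$ is the group of units of an algebra of dimension
$\sum\lambda_i^2$. So it is connected, and the conjugacy class of $x_\lambda$
has dimension $2\delta_\lambda$. Let $\F_a^\lambda$ be the fibre of
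$\M_a\to gl_d$ over $x_\lambda$, and put
\[
 \LL n=\bigoplus_{a\in\Lambda_n}H_{2(\delta_a-\delta_\lambda)}(\F_a^\lambda).
\]
This is zero unless $\lambda\in\Par_n$, since otherwise the fibres are empty.
Convolution gives maps $H(\ZZ nm)\times\LL m\to\LL n$. In particular $gl_n$
acts on $\LL n$ through $\rho_n$, and the summand indexed by $a$ is the weight
space of weight $a$.

By Spaltenstein's theorem \cite{S}, a nonempty $\F_a^\lambda$ has pure
dimension $\delta_a-\delta_\lambda$. So $\LL n$ is the space denoted by
$H({}^n\F_{x_\lambda})$ in \cite{W}. We quote this only to match the two
definitions, and the proof below does not use it.

\begin{theorem}\label{th_fibre}
\begin{enumerate}
\item[1)] For $\lambda\in\Par_n$, the $gl_n$-module $\LL n$ is isomorphic to
$\V n$.
\item[2)] Convolution gives an isomorphism of bimodules
\[
 H(\ZZ nm_k)\cong\bigoplus_{\lambda\in\Par_{\min(n,k,m)}}\Hom(\LL m,\LL n).
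\]
\end{enumerate}
\end{theorem}

\begin{proof}
1) A flag in $\F_a^\lambda$ satisfies $F_i\subset\ker x_\lambda^i$. Hence
every weight $a$ of $\LL n$ satisfies
$a_1+\dots+a_i\le\lambda_1+\dots+\lambda_i$ for all $i$, and
$\F_\lambda^\lambda$ consists of the single flag $(\ker x_\lambda^i)_i$. The
class of this point is therefore a highest weight vector of weight $\lambda$.
So $\LL n$ contains a copy of $\V n$.

To bound $\dim\LL n$ we use Steinberg's way of producing components
(cf.\ \cite[Chapter~3]{CG}). Let $C\subset\F_a^\lambda$ and
$C'\subset\F_b^\lambda$ be irreducible components. They are stable under the
centralizer of $x_\lambda$, which is connected. Hence
$G\cdot(\{x_\lambda\}\times C\times C')$ is a bundle over the class of
$x_\lambda$ with fibre $C\times C'$. It is closed in the part of $Z_{ab}$ over
that class, and irreducible of dimension $2\delta_\lambda+\dim C+\dim C'$.
Taking $b=a$ and $C'=C$, we get $\dim C\le\delta_a-\delta_\lambda$ from
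Lemma~\ref{lem_count}. So the components attaining this bound form a basis of
$\LL n$. When $C$ and $C'$ both attain it, the closure of the bundle is an
irreducible component of $\ZZ nn$, and it determines $\lambda$, $C$ and $C'$.
With Theorem~\ref{th_main} this gives
\[
 \sum_{\lambda\in\Par_n}(\dim\LL n)^2\le\dim H(\ZZ nn)
 =\sum_{\lambda\in\Par_n}(\dim\V n)^2 ,
\]
which forces $\LL n\cong\V n$.

2) Choose $N\ge n,k,m$. By 1) and Theorem~\ref{th_main}, convolution
identifies $H(\ZZ NN)$ with $\bigoplus_{\lambda\in\Par_N}\End(\LL N)$.
Composition of correspondences does not change $x$, so $H(\ZZ NN_k)$ is a
two-sided ideal. It is therefore a sum of some of these matrix algebras. If
$\lambda\notin\Par_k$, then $x_\lambda^k\ne0$, and the ideal annihilates
$\LL N$ because the supports are disjoint. If $\lambda\in\Par_k$, then $x^k=0$
on all of $\M_\lambda$. So the ideal contains $1_\lambda$, which acts
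nontrivially on $\LL N$. Thus
\[
 H(\ZZ NN_k)=\bigoplus_{\lambda\in\Par_k}\End(\LL N).
\]
Multiply by $1_{(n)}$ on the left and by $1_{(m)}$ on the right, and note that
$1_{(n)}\star\LL N=\LL n$.
\end{proof}

Finally, let $\omega=(1,\dots,1)\in\Lambda_d$. Then $\F_\omega$ is the variety
of complete flags and $Z=Z_{\omega\omega}$ is the Steinberg variety. Put
${}^nW=\bigsqcup_{a\in\Lambda_n}Z_{a\omega}$. As in \cite[Sect.~3]{W}, passing
to the weight $\omega$ gives Springer's theorem and the Schur duality.

\begin{theorem}\label{th_schur}
There is an algebra isomorphism $H(Z)\cong\C[S_d]$, and
$H({}^nW)\cong\ten n$ as a $(U(gl_n),\C[S_d])$-bimodule.
\end{theorem}

\begin{proof}
The weight space of weight $\omega$ in $\ten d$ is the free right
$\C[S_d]$-module generated by $v_1\otimes\dots\otimes v_d$. We have
$H(Z)=1_\omega\star H(\ZZ dd)\star1_\omega$ and
$H({}^nW)=H(\ZZ nd)\star1_\omega$. By Theorem~\ref{th_iso}, the map $\Phi$
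therefore gives
\[
 H(Z)\cong\End_{S_d}(\C[S_d])=\C[S_d],\qquad
 H({}^nW)\cong\Hom_{S_d}(\C[S_d],\ten n)=\ten n ,
\]
and it carries convolution to composition.
\end{proof}

\begin{thebibliography}{BLM}

\bibitem[BLM]{BLM} A.~Beilinson, G.~Lusztig and R.~MacPherson,
\emph{A geometric setting for the quantum deformation of $GL_n$},
Duke Math. J. \textbf{61} (1990), 655--677.

\bibitem[BG]{BG} A.~Braverman and D.~Gaitsgory,
\emph{On Ginzburg's Lagrangian construction of representations of $GL(n)$},
Math. Res. Lett. \textbf{6} (1999), 195--201.

\bibitem[Br]{Br} M.~Brion,
\emph{Poincar\'e duality and equivariant (co)homology},
Michigan Math. J. \textbf{48} (2000), 77--92.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg,
\emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[EG]{EG} D.~Edidin and W.~Graham,
\emph{Equivariant intersection theory},
Invent. Math. \textbf{131} (1998), 595--634.

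\bibitem[G1]{G1} V.~Ginzburg,
\emph{Lagrangian construction of the enveloping algebra $U(sl_n)$},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{312} (1991), 907--912.

\bibitem[G2]{G2} V.~Ginzburg,
\emph{Geometric methods in representation theory of Hecke algebras and
quantum groups}, arXiv:math/9802004.

\bibitem[GV]{GV} V.~Ginzburg and E.~Vasserot,
\emph{Langlands reciprocity for affine quantum groups of type $A_n$},
Internat. Math. Res. Notices (1993), 67--85.

\bibitem[Gr]{Gr} J.~A.~Green,
\emph{Polynomial representations of $GL_n$},
Lecture Notes in Math. \textbf{830}, Springer, 1980.

\bibitem[H]{H} R.~Howe,
\emph{Perspectives on invariant theory: Schur duality, multiplicity-free
actions and beyond}, Israel Math. Conf. Proc. \textbf{8} (1995), 1--182.

\bibitem[LXY]{LXY} L.~Luo, Z.~Xu and Y.~Yang,
\emph{Geometric construction of Schur algebras}, arXiv:2411.18273.

\bibitem[MO]{MO} D.~Maulik and A.~Okounkov,
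\emph{Quantum groups and quantum cohomology},
Ast\'erisque \textbf{408} (2019); arXiv:1211.1287.

\bibitem[RSV]{RSV} R.~Rim\'anyi, V.~Schechtman and A.~Varchenko,
\emph{Conformal blocks and equivariant cohomology}, arXiv:1007.3155.

\bibitem[S]{S} N.~Spaltenstein,
\emph{The fixed point set of a unipotent transformation on the flag manifold},
Indag. Math. \textbf{38} (1976), 452--456.

\bibitem[V]{V} E.~Vasserot,
\emph{Affine quantum groups and equivariant $K$-theory},
Transform. Groups \textbf{3} (1998), 269--299.

\bibitem[W]{W} W.~Wang,
\emph{Lagrangian construction of the $(gl_n,gl_m)$-duality},
Commun. Contemp. Math. \textbf{3} (2001), 201--214; arXiv:math/9907154.

\bibitem[Y]{Y} Y.~Yang,
\emph{Lagrangian construction of the enveloping superalgebra
$U(\mathfrak{gl}_{m|n})$}, arXiv:2611.28832.

\end{thebibliography}
\end{document}
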